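\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Optimal sequential measurement-device-independent entanglement detection\\ by arbitrarily many observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement can be certified with untrusted measuring devices if the observers are supplied with trusted quantum inputs. When half of an entangled pair is handed along a sequence of observers, up to fourteen of them were shown to violate the standard witness of this kind. Later protocols, based on Bell inequalities, accommodate any number of observers, but their violations are exponentially small in that number. We find the asymptotically optimal trade-off between the number of observers and the size of their violations of the standard witness, allowing arbitrary measurements. For a pure entangled state whose reduced state has smallest nonzero eigenvalue $p$, at most $(1-p)/\delta$ sequential observers can reach a violation $\delta$, and this number is asymptotically attained as $\delta\to0$. The singlet is therefore the least effective pure entangled state for long sequences. The optimum is unchanged if the other half is also recycled, by a sequence of asymptotically smaller length. For $m$ and $n$ observers on the two sides, the best violation common to all $mn$ pairs is of order $1/\max(m,n)$ for every state that the witness can detect. With a single observer on one side, we also obtain the exact constant for Bell-diagonal states, and show that identical sharp measurements reach the optimal order for every pure entangled two-qubit state.
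\end{abstract}

\maketitle

\section{Introduction}

Entanglement \cite{Horodecki09} underlies many tasks in quantum information, and the ways of verifying it differ in how much they assume about the apparatus. An entanglement witness needs well-characterized measurements. The violation of a Bell inequality, such as that of Clauser, Horne, Shimony and Holt (CHSH) \cite{CHSH}, needs no such characterization, but some entangled states give no violation \cite{Werner89}.

Buscemi showed that every entangled state outperforms all separable ones in some game where the questions are quantum states \cite{Buscemi12}. Branciard \emph{et al.} turned this into explicit measurement-device-independent entanglement witnesses (MDI-EWs), in which only the preparation of the inputs is trusted, and which remain valid under arbitrary losses \cite{Branciard13}.

A separate question is how often one entangled pair can be used. Silva \emph{et al.} introduced a scenario where one half is held by Alice, while the other is measured in turn by several Bobs \cite{Silva15}. With unsharp measurements and an ordinary witness, Bera \emph{et al.} obtained twelve successful Bobs \cite{Bera18}. Srivastava, Mal, Sen(De) and Sen \cite{SMSS} brought the MDI-EW into this scenario. Using Bell projections mixed with white noise, they obtained up to fourteen Bobs, six if the sharpness is common to all, and two if the measurements are sharp. Their best numbers occur near maximal entanglement.

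It has since become clear that the number of observers alone is not limited. Brown and Colbeck showed that arbitrarily many independent Bobs can violate the CHSH inequality with any pure entangled two-qubit state \cite{Brown20}, which in particular certifies entanglement with untrusted devices. Projective strategies were found in \cite{Steffinlongo22,Sasmal24}. Unbounded sequences on one and on both sides were obtained for trusted witnesses in \cite{Srivastava22,Pandit22}; see \cite{Cai24} for a review. Recently, Steffinlongo, D'Alessandro and Renner obtained CHSH violations for all pairs in two arbitrarily long sequences, using a pure non-maximally entangled state and a small memory on each side \cite{Steffinlongo26}. In both \cite{Brown20} and \cite{Steffinlongo26}, however, the smallest violation falls at least exponentially with the length of the sequence. What remains to be understood is how many observers can succeed \emph{by a given margin}.

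In this paper we answer that question for the MDI-EW used in \cite{SMSS}, optimizing over all measurements. Let $p$ be the smallest nonzero eigenvalue of the Bobs' initial reduced state. We prove that the violations of the Bobs with any one Alice add up to at most $1-p$. For every pure entangled state, in any finite dimension, we construct a protocol that asymptotically divides this entire amount equally among $n$ Bobs. It does so simultaneously for $m$ sequential Alices, provided that $m/n\to0$. For two qubits, $1-p$ increases as the entanglement decreases, so the ordering of states suggested by \cite{SMSS} is reversed at the optimum.

For unrestricted $m$ and $n$, we find that the best common violation is of order $1/\max(m,n)$ whenever the witness can detect the state at all. Letting the observers take turns gives only the order $1/(mn)$. We also show that, for pure entangled two-qubit states, any number of Bobs can succeed at the optimal order while all performing the same sharp measurement.

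Section \ref{sec:ess} collects the tools, and Sec.~\ref{sec:scen} defines the task. The optimal protocol for pure states is in Sec.~\ref{sec:pure}, and the matching bound is in Sec.~\ref{sec:limit}. Identical sharp measurements are treated in Sec.~\ref{sec:sharp}, and Bell-diagonal states and other witnesses in Sec.~\ref{sec:mixed}. We conclude in Sec.~\ref{sec:conc}.

\section{Essentials}
\label{sec:ess}

All Hilbert spaces are finite dimensional. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\diamond$ for the operator, trace and diamond norms.

\subsection{Measurement-device-independent entanglement witness}

Alice and Bob share a state $\rho$ on $AB$. A referee sends them qubits $A'$ and $B'$ in states $\tau_s$ and $\omega_t$, with $s,t\in\{0,1,2,3\}$ chosen uniformly. Here $\tau_s=\omega_s$ are four pure states whose Bloch vectors form a regular tetrahedron, so that the average input is $\I/2$. Each party measures the input jointly with their share of $\rho$ and announces a bit. The MDI-EW function of \cite{Branciard13,SMSS} is
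\begin{equation}
I=\sum_{s,t}\beta_{st}\,P(1,1|\tau_s,\omega_t),\qquad
\beta_{st}=\tfrac34\delta_{st}-\tfrac18 .
\label{eq:I}
\end{equation}
We call $v=-I$ the \emph{violation}. Since $\sum_{s,t}|\beta_{st}|=4$, a violation $v$ survives any error below $v/4$ in each probability.

The tetrahedral states obey $\sum_s\tau_s=2\I$ and $\sum_s\tau_s\otimes\tau_s=\I+\frac13\sum_{i=1}^3\sigma_i\otimes\sigma_i$, with $\sigma_i$ the Pauli matrices. Hence $\sum_{s,t}\beta_{st}\tau_s\otimes\omega_t=S/2$, where $S=\frac12(\I+\sum_i\sigma_i\otimes\sigma_i)$ swaps two qubits. Let $F$ on $A'A$ and $G$ on $B'B$ be the effects of outcome 1. We always write the input first, and decompose operators into blocks as $F=\sum_{x,y=0}^1\kb{x}{y}\otimes F^{xy}$. Then
\begin{equation}
I=\frac12\sum_{x,y}\tr\big[(F^{xy}\otimes G^{yx})\rho\big]
=\frac12\sum_{x,y}\tr\big[R_{xy}G^{yx}\big],
\label{eq:blocks}
\end{equation}
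where $R_{xy}=\tr_A[(F^{xy}\otimes\I)\rho]$. If both parties project onto $\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$, this is $\tr(S\rho)/8$.

A state is \emph{one-copy distillable} \cite{DiVincenzo00} if $(X\otimes Y)\rho(X\otimes Y)^\dagger$ is entangled for some linear maps $X,Y$ into $\mathbb C^2$. All pure entangled states and all entangled two-qubit states are of this kind. No other state than a one-copy distillable one can give $I<0$. Indeed, the map $\mathcal T_F(Z)=(\tr_A[F(\I\otimes Z)])^T$ is completely positive, and $I=\frac12\tr[S(\mathcal T_F\otimes\mathcal T_G)(\rho)]$. If $\rho$ is not one-copy distillable, each Kraus term of $(\mathcal T_F\otimes\mathcal T_G)(\rho)$ is separable, and $S$ has nonnegative expectation on separable states.

\subsection{Disturbance due to a null outcome}

Suppose that Bob measures $\{E,\I-E\}$ on $B'B$, obtains the second outcome, and discards $B'$. Under the L\"uders rule, and averaged over the input, the resulting map on $B$ is
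\begin{equation}
\mathcal L_E(Z)=\tfrac12\tr_{B'}\big[\sqrt{\I-E}\,(\I\otimes Z)\sqrt{\I-E}\,\big].
\end{equation}
Let $\tr_{B'}E=2\mu\I$, let $e$ be an effect on $B'$ with $\tr e=2\mu$, and assume $\|E\|,\|e\|\le3/4$. Then
\begin{equation}
\|\mathcal L_E-(1-\mu)\,\id\|_\diamond\le2\,\|E-e\otimes\I\|^2 .
\label{eq:gentle}
\end{equation}
As in the quantum Zeno effect \cite{Misra77}, the disturbance is of second order.

To prove this, put $\ell=\sqrt{\I-e}$ and $D=\sqrt{\I-E}-\ell\otimes\I$. Write $\sqrt{1-z}=1-\sum_{i\ge1}c_iz^i$, where all $c_i>0$. Comparing the two series term by term,
\[
\|D\|\le\sum_{i\ge1} ic_i\big(\tfrac34\big)^{i-1}\|E-e\otimes\I\|=\|E-e\otimes\I\|.
\]
Next,
\[
\mathcal L_E(Z)=(1-\mu)Z+CZ+ZC+\mathcal D(Z),
\]
with $C=\frac12\tr_{B'}[(\ell\otimes\I)D]$ and $\mathcal D(Z)=\frac12\tr_{B'}[D(\I\otimes Z)D]$. The map $\mathcal D$ is completely positive and self-dual, so $\|\mathcal D\|_\diamond=\|\mathcal D(\I)\|\le\|D\|^2$. Finally, $\mathcal L_E(\I)=(1-\mu)\I$ forces $2C=-\mathcal D(\I)$, and Eq.~\eqref{eq:gentle} follows.

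\subsection{A family of sharp measurements}
\label{sec:Pw}

For $0<w<1$, let $P_w$ project the input and a system qubit onto the span of
\[
\ket{01}\quad\text{and}\quad\sqrt{1-w}\,\ket{00}+\sqrt w\,\ket{11}.
\]
Let $\bar P_w$ be obtained by exchanging $0\leftrightarrow1$ on both qubits. Their blocks are
\begin{align}
P_w^{00}&=\I-w\kb00, & \bar P_w^{00}&=w\kb00,\nonumber\\
P_w^{11}&=w\kb11, & \bar P_w^{11}&=\I-w\kb11,\label{eq:Pblocks}\\
P_w^{01}&=\sqrt{w-w^2}\,\kb01, & \bar P_w^{10}&=\sqrt{w-w^2}\,\kb10 .\nonumber
\end{align}

\textbf{Post-measurement state:} The L\"uders measurement $\{P_w,\I-P_w\}$, averaged over inputs and outcomes, acts on the system qubit as a channel $\Lambda_w$ with Kraus operators $P_w^{xy}/\sqrt2$ and $(\I-P_w)^{xy}/\sqrt2$. By Eq.~\eqref{eq:Pblocks}, it multiplies off-diagonal elements by $1-w$ and exchanges the populations with probability $w(1-w)$. The measurement of $\bar P_w$ gives the same channel. After $i$ uses, the off-diagonal factor is $(1-w)^i$ and the exchange probability is at most $iw$. Moreover, $\Lambda_w$ is a Pauli channel with error probability $w-w^2/2$, so
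\begin{equation}
\|\Lambda_w-\id\|_\diamond\le2w .
\label{eq:Lam}
\end{equation}

\section{Scenario}
\label{sec:scen}

One half of $\rho$ passes through $m$ Alices, $A_1,\dots,A_m$, and the other through $n$ Bobs, $B_1,\dots,B_n$. Each observer receives an independent input from the referee, applies a quantum instrument to the input and the arriving system, announces a bit, and forwards a system to the next observer. The two sides do not communicate. The scenario of \cite{SMSS} has $m=1$.

The pair $A_jB_k$ evaluates Eq.~\eqref{eq:I} on its own statistics, averaged over the inputs and outcomes of everybody else. Its violation $v_{jk}$ is given by Eq.~\eqref{eq:blocks} with effective effects $F_j$ and $G_k$, which include the averaged channels of the earlier observers. We seek the best common violation,
\begin{equation}
\delta_{m,n}(\rho)=\sup\ \min_{j,k}\,v_{jk}.
\end{equation}
The supremum is over all instruments. We allow shared randomness, and forwarded systems of any dimension, which may contain earlier outcomes and used inputs. Our upper bounds hold in this generality.

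Our protocols need much less. The observers know $m$, $n$ and their positions, share no randomness, and discard their inputs. They forward either a system of the original dimension, or a qubit with one additional level. We call that level the \emph{vacuum}, as for a photon that has been absorbed. An observer who receives the vacuum announces 0 and passes it on.

A simple benchmark follows from the loss tolerance of MDI-EWs \cite{Branciard13}. In each round, one randomly selected observer on each side projects onto $\ket{\Phi^+}$, and the others announce 0. For the states of \cite{SMSS},
\begin{equation}
\ket\Psi=\alpha\ket{01}-\bar\alpha\ket{10},\qquad \bar\alpha=\sqrt{1-\alpha^2},
\label{eq:Psi}
\end{equation}
with $0<\alpha\le1/\sqrt2$, taking turns in this way gives
\begin{equation}
v_{jk}=\frac{\alpha\bar\alpha}{4mn}.
\label{eq:turns}
\end{equation}
We will see that neither the dependence on $\alpha$ nor that on $m$ is optimal.

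\section{Optimal sequential detection with an initially shared pure state}
\label{sec:pure}

Let $\ket\psi=\sum_{i=0}^{r-1}\sqrt{p_i}\,\ket{i}\ket i$, with $r\ge2$ and $p_0\ge\dots\ge p_{r-1}=p>0$. Our main result is the following.

\emph{For all $m$ and $n$, $\delta_{m,n}(\psi)\le(1-p)/n$. Along any sequence with $m/n\to0$, and in particular for a single Alice,}
\begin{equation}
\lim_{n\to\infty}n\,\delta_{m,n}(\psi)=1-p .
\label{eq:main}
\end{equation}
\emph{The limit is attained with the Bobs forwarding only their $r$-level system, and the Alices forwarding a qubit or the vacuum.}

The upper bound is proved in Sec.~\ref{sec:limit}. Here we construct the protocol. We treat the Bobs' system as a truncated oscillator, with $\hat a\ket i=\sqrt i\,\ket{i-1}$ and $\hat N=\hat a^\dagger\hat a$, in the spirit of the Holstein--Primakoff description of many nearly aligned spins \cite{HP40}. Put $\pi=\sum_{i=0}^{r-2}p_i\kb ii$. The commutator $[\hat a,\hat a^\dagger]$ equals the identity below the top level, so
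\begin{equation}
\tr\big(\pi[\hat a,\hat a^\dagger]\big)=1-p .
\label{eq:comm}
\end{equation}
The protocol makes each violation proportional to this quantity.

Fix $0<\theta<1$, and define
\begin{gather}
\epsilon=(m/n)^{1/6},\qquad w=\epsilon^3/m,\qquad \xi=\epsilon\sqrt w,\nonumber\\
\mu=(1-\theta)\epsilon,\qquad\text{so that}\quad\mu\xi^2=(1-\theta)/n .
\label{eq:param}
\end{gather}
We take $\epsilon$ sufficiently small. In this section, $O(\cdot)$ denotes a bound in norm whose constant depends only on $r$, $p$ and $\theta$, and not on $j,k,m,n$.

\subsection{Measurements of the Alices}

The first Alice begins by filtering her system into a qubit, with Kraus operators
\[
M_i=g\Big(\kb1i-\epsilon\sqrt{(i+1)p_i/p_{i+1}}\;\kb{0}{i+1}\Big)
\]
for $0\le i\le r-2$. The choice $g^{-2}=1+r\epsilon^2/p$ ensures that $\sum_iM_i^\dagger M_i\le\I$. If the filter fails, she prepares the vacuum. No rounds are discarded, but the vacuum contributes nothing to Eq.~\eqref{eq:I}. Since
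\[
(M_i\otimes\I)\ket\psi=g\sqrt{p_i}\,\big(\ket1\ket i-\epsilon\ket0\,\hat a^\dagger\ket i\big),
\]
the unnormalized non-vacuum part of the state is
\begin{multline}
g^2\big[\kb11\otimes\pi+\epsilon^2\kb00\otimes\hat a^\dagger\pi\hat a\\
-\epsilon\kb01\otimes\hat a^\dagger\pi-\epsilon\kb10\otimes\pi\hat a\big].
\end{multline}

Every Alice, including the first, now measures $\{\bar P_w,\I-\bar P_w\}$ and announces 1 for $\bar P_w$. Before reaching $A_j$, the qubit undergoes $\Lambda_w^{j-1}$. Its populations are exchanged with probability at most $mw=\epsilon^3$, and its off-diagonal factor is at least $1-\epsilon^3$. By Eq.~\eqref{eq:Pblocks}, the operators $R_{xy}$ of every Alice therefore satisfy
\begin{align}
R_{00}&=\xi^2\,[\hat a^\dagger\pi\hat a+O(\epsilon)],\nonumber\\
R_{10}&=-\xi\,[\hat a^\dagger\pi+O(\epsilon)],\label{eq:R}\\
R_{11}&=\pi+O(\epsilon).\nonumber
\end{align}
In the first line, the population exchange contributes $O(w\epsilon^3)=O(\xi^2\epsilon)$.

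\subsection{Measurements of the Bobs}

Define
\[
u_k=1-(k-1)\mu\xi^2\ge\theta,\qquad\gamma_k=\xi^2/u_k .
\]
For outcome 1, $B_k$ uses the Kraus operator from $B'B$ to $B$
\begin{equation}
K_k=\sqrt{2\mu}\,\Big(\bra0\otimes\sqrt{\I-\gamma_k\hat N}+\sqrt{\gamma_k}\,\bra1\otimes\hat a\Big).
\end{equation}
The effect $E_k=K_k^\dagger K_k$ has norm $O(\epsilon)$, and its blocks are
\begin{gather}
E_k^{00}=2\mu(\I-\gamma_k\hat N),\qquad E_k^{11}=2\mu\gamma_k\hat N,\nonumber\\
E_k^{01}=2\mu\sqrt{\gamma_k}\,\sqrt{\I-\gamma_k\hat N}\;\hat a .
\label{eq:E}
\end{gather}
For outcome 0, he uses the L\"uders rule and discards the input.

We have $\tr_{B'}E_k=2\mu\I$. With $e=2\mu\kb00$, we also have $\|E_k-e\otimes\I\|=O(\mu\sqrt{\gamma_k})$. Equation \eqref{eq:gentle} then shows that the dual of his averaged channel $\Gamma_k$ is
\begin{multline}
\Gamma_k^\dagger(Z)=(1-\mu)Z+\mu\sqrt{\I-\gamma_k\hat N}\,Z\sqrt{\I-\gamma_k\hat N}\\
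+\mu\gamma_k\,\hat a^\dagger Z\hat a+O(\mu^2\gamma_k\|Z\|).
\end{multline}
Now use $\hat a^\dagger\hat N\hat a=\hat N(\hat N-\I)$ and $\hat a\hat N=(\hat N+\I)\hat a$, and expand the square roots to first order in $\gamma_k$. Since $\mu$ and $\gamma_k$ are $O(\epsilon)$, we get
\begin{align}
\Gamma_k^\dagger(\hat N)&=(1-\mu\gamma_k)\,\hat N+O(\epsilon\mu\gamma_k),\nonumber\\
\Gamma_k^\dagger(\hat a)&=\sqrt{1-\mu\gamma_k}\;\hat a+O(\epsilon\mu\gamma_k).
\end{align}

The maps $\Gamma_k^\dagger$ are unital and do not increase the operator norm, so the errors at most add under composition. Their total is $O(\epsilon)$, because $\sum_k\mu\gamma_k\le1/\theta$. The leading factors telescope, because $1-\mu\gamma_k=u_{k+1}/u_k$. Hence $\Gamma_1^\dagger\circ\dots\circ\Gamma_{k-1}^\dagger$ sends $\hat N$ to $u_k\hat N+O(\epsilon)$ and $\hat a$ to $\sqrt{u_k}\,\hat a+O(\epsilon)$. Applying it to Eq.~\eqref{eq:E}, and using $\gamma_ku_k=\xi^2$, we obtain
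\begin{align}
G_k^{00}&=2\mu\,[\I+O(\epsilon)],\nonumber\\
G_k^{01}&=2\mu\xi\,[\hat a+O(\epsilon)],\label{eq:G}\\
G_k^{11}&=2\mu\xi^2\,[\hat N+O(\epsilon)].\nonumber
\end{align}
Thus the growth of $\gamma_k$ along the sequence compensates for the damping caused by the earlier Bobs.

\subsection{Number of successful observers}

Inserting Eqs.~\eqref{eq:R} and \eqref{eq:G} into Eq.~\eqref{eq:blocks}, and using Eq.~\eqref{eq:comm}, we find for every pair
\begin{align}
v_{jk}&=\mu\xi^2\big[2\tr(\hat a^\dagger\pi\hat a)-\tr(\hat a^\dagger\pi\hat a)-\tr(\pi\hat N)+O(\epsilon)\big]\nonumber\\
&=\frac{1-\theta}{n}\,\big[1-p+O(\epsilon)\big].
\end{align}
Letting $m/n\to0$, and afterwards $\theta\to0$, gives $\liminf n\delta_{m,n}\ge1-p$. Together with the bound of the next section, this proves Eq.~\eqref{eq:main}.

Let $n(\delta)$ be the largest number of Bobs who can each reach a violation of at least $\delta$ with one Alice. We conclude that
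\begin{equation}
n(\delta)\le\frac{1-p}{\delta},\qquad\lim_{\delta\to0}\delta\,n(\delta)=1-p .
\end{equation}
For the state \eqref{eq:Psi}, the constant is $1-\alpha^2$. The optimal violation thus exceeds the benchmark \eqref{eq:turns} by the asymptotic factor $4m\bar\alpha/\alpha$.

The constant is smallest, $1/2$, for the singlet, and it approaches 1 as $\alpha\to0$. This does not conflict with the absence of violations for a product state, since the convergence in Eq.~\eqref{eq:main} is not uniform in $\alpha$. Nor does it conflict with the convertibility of the singlet into $\ket\Psi$, which requires communication between the two sides.

\section{Limit on the total violation}
\label{sec:limit}

We now consider an arbitrary state $\rho$, pure or mixed. Let $\rho_B$ have rank $r$ and smallest nonzero eigenvalue $p$.

\emph{For every strategy and every Alice $A_j$,}
\begin{equation}
\sum_{k=1}^nv_{jk}\le1-p .
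\label{eq:sum}
\end{equation}
In particular, $\delta_{m,n}(\rho)\le(1-p)/n$. The left side of Eq.~\eqref{eq:sum} is linear in the strategy, so we may fix the value of any shared randomness.

\subsection{Reduction to a single operator}

On an auxiliary qubit, labelled 0, together with $B$, define
\begin{equation}
R=\sum_{x,y}\kb yx\otimes R_{xy},\quad
W=\frac12\sum_{k,x,y}\kb xy\otimes G_k^{yx}.
\end{equation}
By Eq.~\eqref{eq:blocks}, $\sum_kv_{jk}=-\tr(RW)$.

The map $\Xi(Z)=\tr_A[(Z^T\otimes\I)\rho]$ is completely positive, and $R=(\id\otimes\Xi)(F_j^T)$. Since $0\le F_j\le\I$, we have
\begin{equation}
0\le R\le\I\otimes\rho_B .
\label{eq:Rbound}
\end{equation}

The operator $W$ is a sum of partial transposes of positive operators, so its expectation in any product vector is nonnegative. The Bobs' use of a common system imposes a further constraint: there is an operator $\Pi$ such that
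\begin{equation}
W\ge-\Pi,\qquad0\le\Pi\le\I,\qquad\tr_0\Pi\le\I .
\label{eq:Pi}
\end{equation}

To see this, compose the instruments of all the Bobs. The result is a measurement $\{G_{\bm b}\}$ on $B'_1\cdots B'_nB$, with outcomes $\bm b\in\{0,1\}^n$. The maps
\[
\Theta_{\bm b}(Z)=2^{-n}\tr_{B'_1\cdots B'_n}\big[(Z^T\otimes\I)\,G_{\bm b}\big]
\]
are completely positive, and $\sum_{\bm b}\Theta_{\bm b}(\I)=\I$. The inputs are independent and average to $\I/2$, so
\[
\sum_{\bm b:\,b_k=1}\Theta_{\bm b}\big(\kb yx_k\big)=\tfrac12G_k^{yx}.
\]
It follows that
\begin{equation}
W=\sum_{\bm b}(\id\otimes\Theta_{\bm b})(H_{\bm b}),\qquad
H_{\bm b}=\sum_{k:\,b_k=1}S_{0k},
\end{equation}
where $S_{0k}$ swaps qubit 0 with $B'_k$.

The spectrum of such a sum of swaps is familiar from port-based teleportation \cite{Ishizaka08} and from the shareability of Werner states \cite{Johnson13}. If $\bm b$ contains $h\ge1$ ones, then $H_{\bm b}=h/2+\vec\sigma\cdot\vec J$, where $\vec\sigma$ acts on qubit 0 and $\vec J$ is the total spin of the $h$ qubits. On a multiplet of spin $J$, its eigenvalues are $h/2+J$ and $h/2-J-1$, the latter with multiplicity $2J$. Since $h/2-J$ is a nonnegative integer, the only negative eigenvalue is $-1$, and it occurs only for $J=h/2$.

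Let $\Pi_{\bm b}$ project onto this eigenspace, so that $H_{\bm b}\ge-\Pi_{\bm b}$. By rotational invariance, $\tr_0\Pi_{\bm b}$ is $h/(h+1)$ times the projector onto the symmetric subspace of the $h$ qubits. For $h=0$, put $\Pi_{\bm b}=0$. Then $\Pi=\sum_{\bm b}(\id\otimes\Theta_{\bm b})(\Pi_{\bm b})$ satisfies Eq.~\eqref{eq:Pi}.

\subsection{Dependence on the shared state}

Compress $W$ and $\Pi$ to $\mathbb C^2\otimes\operatorname{supp}\rho_B\cong\mathbb C^2\otimes\mathbb C^r$. This preserves all the properties above. We abbreviate $\I\otimes\rho_B$ to $\rho_B$. By Eq.~\eqref{eq:Rbound}, $R=\sqrt{\rho_B}\,Z\sqrt{\rho_B}$ for some $0\le Z\le\I$. Let $Q$ project onto the negative eigenspace of $\widetilde W=\sqrt{\rho_B}\,W\sqrt{\rho_B}$. Then
\begin{equation}
\sum_kv_{jk}\le-\tr(Q\widetilde W)\le\tr\big(Q\sqrt{\rho_B}\,\Pi\sqrt{\rho_B}\big).
\label{eq:Q}
\end{equation}

The range of $Q$ contains no product vector, since $\widetilde W$ is nonnegative on those. This implies that $Q$ has rank at most $r-1$, by a standard argument \cite{Kraus00}. An $r$-dimensional subspace consists of the vectors $\ket0\otimes L_0z+\ket1\otimes L_1z$, with $z\in\mathbb C^r$ and two $r\times r$ matrices $L_0,L_1$. Some nontrivial linear combination of $L_0$ and $L_1$ is singular, and a nonzero $z$ in its kernel gives a product vector.

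Let $\Sigma(\cdot)$ denote the sum of the $r-1$ largest eigenvalues. It is the maximum of the trace against projectors of rank $r-1$, and hence is subadditive. The positive operators $\sqrt{\rho_B}\,\Pi\sqrt{\rho_B}$ and $\sqrt\Pi\,\rho_B\sqrt\Pi$ have the same spectrum. Using $\rho_B\ge p\I$ and Eq.~\eqref{eq:Pi} in Eq.~\eqref{eq:Q}, we get
\begin{align}
\sum_kv_{jk}&\le\Sigma(p\Pi)+\Sigma\big(\sqrt\Pi\,(\rho_B-p\I)\sqrt\Pi\big)\nonumber\\
&\le(r-1)p+\tr_B\big[(\rho_B-p\I)\tr_0\Pi\big]\nonumber\\
&\le(r-1)p+1-rp=1-p .
\end{align}
This proves Eq.~\eqref{eq:sum}.

Note that the argument applies to any joint measurement $\{G_{\bm b}\}$. For pure states, therefore, the sequential Bobs of Sec.~\ref{sec:pure} do asymptotically as well as they could by gathering all their inputs in one laboratory.

\section{Identical sharp measurements}
\label{sec:sharp}

The protocol of Sec.~\ref{sec:pure} assigns a different unsharp measurement to each Bob. We now show that the optimal order is reached even when all the Bobs use the same projective measurement, with the L\"uders rule.

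\subsection{A single Alice}

Take the state \eqref{eq:Psi}. Let every Bob measure $\{P_w,\I-P_w\}$ with $w=1/(5n)$, announce 1 for $P_w$, and forward his qubit. Alice projects onto
\[
\frac{\ket{11}+z\ket{00}}{\sqrt{1+z^2}},\qquad z=\frac{4\bar\alpha\sqrt w}{5\alpha}.
\]

By Sec.~\ref{sec:Pw}, the state $\rho_k$ shared by Alice and $B_k$ has $\bra{01}\rho_k\ket{10}=-\alpha\bar\alpha(1-w)^{k-1}$ and $\bra{11}\rho_k\ket{11}\le\bar\alpha^2nw$. Alice's qubit is in $\ket0$ with probability $\alpha^2$. Equations \eqref{eq:blocks} and \eqref{eq:Pblocks} give
\begin{align*}
2(1+z^2)v_{1k}&\ge2z\alpha\bar\alpha\sqrt w\,(1-w)^{k-1/2}-z^2\alpha^2-\bar\alpha^2nw^2\\
&\ge\Big(\frac{32}{25}-\frac{16}{25}-\frac15\Big)\bar\alpha^2w ,
\end{align*}
where we used $(1-w)^n\ge4/5$. Consequently, \emph{for every $n$ and every $k\le n$,}
\begin{equation}
v_{1k}\ge\frac{11\,\bar\alpha^2}{250\,n+32\,\bar\alpha^2/\alpha^2}.
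\label{eq:sharp}
\end{equation}
For the singlet, this is $11/(500n+64)$. For every $\alpha$, it is asymptotically within a factor 23 of the optimum.

The initial states, the inputs, the witness, the update rule and the forwarded qubit are all those of \cite{SMSS}, where sharp measurements served two Bobs. Only the projectors differ. The limits of two, six and fourteen observers are thus properties of the Bell projections, with or without white noise, used there.

\subsection{Sequential observers on both sides}

We next drop the condition $m/n\to0$ and allow mixed states. Put $M=\max(m,n)$.

\emph{For every one-copy distillable $\rho$ there is a $\kappa>0$ such that, for all $m$ and $n$,}
\begin{equation}
\frac{\kappa^2}{96\,M}\le\delta_{m,n}(\rho)\le\frac1M .
\label{eq:two}
\end{equation}
\emph{For all other states, $\delta_{m,n}(\rho)=0$.}

The last statement was shown in Sec.~\ref{sec:ess}. The upper bound follows from Eq.~\eqref{eq:sum} and its counterpart with the two sides exchanged.

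For the lower bound, let all Alices measure $\bar P_w$ and all Bobs measure $P_w$. A pair that receives a possibly subnormalized two-qubit state $\varrho$ obtains, by Eqs.~\eqref{eq:blocks} and \eqref{eq:Pblocks},
\begin{equation}
I=\frac w2\tr\big[(T-wS)\varrho\big],\qquad T=S+2\kb{01}{01}.
\label{eq:T}
\end{equation}
Each of the two measurements disturbs the state only at order $w$, and yet their joint signal is of order $w$ rather than $w^2$. This is the source of the gain over taking turns.

Suppose that $\kappa=-\tr(T\varrho)>0$, which is an entanglement condition of the Hillery--Zubairy type \cite{Hillery06}. By Eq.~\eqref{eq:Lam}, the state reaching $A_jB_k$ is within $4w(M-1)$ of $\varrho$ in trace norm. As $\|T\|\le3$ and $\|S\|=1$,
\[
v_{jk}\ge\frac w2\,(\kappa-12wM).
\]
The choice $w=\kappa/(24M)$ gives the lower bound in Eq.~\eqref{eq:two}.

It remains to produce such a $\varrho$ from $\rho$. Choose $X,Y$ such that $\varrho_0=(X\otimes Y)\rho(X\otimes Y)^\dagger$ is entangled. An entangled two-qubit state has a non-positive partial transpose \cite{Horodecki96}, so $\bra\phi\varrho_0^{T_B}\ket\phi<0$ for some $\ket\phi=(Z\otimes\I)\ket{\Phi^+}$. The partial transpose of $\kb{\Phi^+}{\Phi^+}$ is $S/2$. After replacing $X$ by $Z^\dagger X$ and rescaling, we may therefore assume that $\tr(S\varrho_0)<0$ and $\|X\|,\|Y\|\le1$.

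Now let $\Delta=\mathrm{diag}(\zeta,1)\otimes\mathrm{diag}(1,\zeta)$ and $\varrho=\Delta\varrho_0\Delta$. Then
\[
\tr(T\varrho)=\zeta^2\tr(S\varrho_0)+2\zeta^4\bra{01}\varrho_0\ket{01},
\]
which is negative for small $\zeta>0$. The first Alice and the first Bob apply these local filters before measuring, each preparing the vacuum upon failure. Only the branch in which both succeed contributes to Eq.~\eqref{eq:I}, and it is described by $\varrho$. Since $\varrho$ does not depend on $m$ or $n$, Eq.~\eqref{eq:two} is proved.

For a non-maximally entangled state \eqref{eq:Psi}, one can take $\varrho=\kb\Psi\Psi$ and $\kappa=2\alpha(\bar\alpha-\alpha)$. No filter or vacuum level is then needed, and all $mn$ pairs succeed with two recycled qubits and one sharp measurement per side. The CHSH protocol of \cite{Steffinlongo26} for these states uses a memory on each side and has exponentially small violations. The advantage here comes with the additional assumption of trusted quantum inputs.

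\section{Bell-diagonal states and other witnesses}
\label{sec:mixed}

\subsection{Bell-diagonal states}

Let $\rho$ be a mixture of the four Bell states with largest weight $\mathcal F>1/2$. Up to local unitaries, this is the weight of the singlet, and so $\tr(S\rho)=1-2\mathcal F$.

\emph{For such a state, $n\delta_{1,n}(\rho)\le\mathcal F-\frac12$ for every $n$, and}
\begin{equation}
\lim_{n\to\infty}n\,\delta_{1,n}(\rho)=\mathcal F-\tfrac12 .
\label{eq:Bell}
\end{equation}
For a Werner state, in which the singlet is mixed with white noise with weights $q>1/3$ and $1-q$, the constant is $(3q-1)/4$.

For the upper bound, write $\rho$ as the singlet with weight $2\mathcal F-1$, plus a remainder. The remainder is a combination of equal mixtures of the singlet with another Bell state, and each such mixture is separable. For a fixed strategy, $\sum_kv_{1k}$ is linear in the state. It is nonpositive on separable states, and at most $1/2$ on the singlet by Eq.~\eqref{eq:sum}. The bound follows.

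For attainability, fix $0<\theta<1$ and put $\nu=(1-\theta)/n$, $u_k=1-(k-1)\nu$ and $\mu_k=\nu/u_k$. Alice projects onto $\ket{\Phi^+}$, as in \cite{SMSS}. The effect of $B_k$ is $4\mu_k\kb{\Phi^+}{\Phi^+}$. He forwards the vacuum after outcome 1, and uses the L\"uders rule after outcome 0. By Eq.~\eqref{eq:gentle} with $e=\mu_k\I$, the latter map is $(1-\mu_k)\,\id+O(n^{-2})$, with a constant depending only on $\theta$. Since $1-\mu_k=u_{k+1}/u_k$, the non-vacuum part of the state reaching $B_k$ is $u_k\rho+O(1/n)$. Therefore
\[
v_{1k}=\frac{1-\theta}{n}\Big[\mathcal F-\frac12+O(1/n)\Big].
\]
Letting $n\to\infty$, and afterwards $\theta\to0$, proves Eq.~\eqref{eq:Bell}.

\subsection{Other witnesses}

Finally, we check that no other fixed MDI-EW of the form $\sum_{s,t}\beta_{st}P(1,1|\tau_s,\omega_t)$ improves on the order $1/n$. Let the inputs of Alice and Bob have dimensions $d'$ and $d$, and let $V=\sum_{s,t}\beta_{st}\tau_s\otimes\omega_t$ be nonnegative on separable states. Restricting to its support, we take Bob's average input $\bar\omega$ to be invertible, and put $\widetilde V=(\I\otimes\bar\omega^{-1/2})V(\I\otimes\bar\omega^{-1/2})$.

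We use the de Finetti theorem of \cite{Christandl07}: if a state on $A'B'_1\cdots B'_h$ is invariant under permutations of the $B'_k$, then its marginal on $A'B_1'$ is within $4d^2/h$, in trace norm, of a separable state. The lowest eigenvalue of $\sum_{k=1}^h\widetilde V_{A'B'_k}$ is attained on such a state. It is thus at least $-4d^2\|\widetilde V\|$, for every $h$. With $\Omega=\bar\omega^{\otimes n}$,
\begin{align*}
\sum_kv_{1k}&=-\sum_{\bm b}\sum_{k:\,b_k=1}\tr\Big[(F\otimes G_{\bm b})\big(\sqrt\Omega\,\widetilde V_{A'B'_k}\sqrt\Omega\otimes\rho\big)\Big]\\
&\le4d'd^2\|\widetilde V\| .
\end{align*}

Conversely, loss tolerance makes this order available for every entangled $\rho$, including bound entangled states. Given a witness $\mathcal W$ with $\tr(\mathcal W\rho)<0$, Ref.~\cite{Branciard13} provides an MDI-EW whose value under maximally entangled projections is $\tr(\mathcal W\rho)/(dd')$. Let each Bob perform that measurement with probability $c/n$, and otherwise announce 0 and leave the system untouched. Every Bob then receives a state within $2c$ of $\rho$ in trace norm. For a small constant $c$, all the violations are positive and of order $1/n$.

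\section{Conclusion}
\label{sec:conc}

An entangled pair can be recycled by any number of observers, but the violation that they share is limited. For the standard MDI-EW, we showed that the violations of all the Bobs with one Alice add up to at most $1-p$, whatever devices and memories are used. For every pure entangled state, independent sequential Bobs can asymptotically divide this whole amount equally, and they can do so with $o(n)$ Alices at once. The count of fourteen observers is thereby replaced by the optimal law $n(\delta)\sim(1-p)/\delta$. We found the corresponding constant for Bell-diagonal states, and the optimal two-sided order $1/\max(m,n)$ for every state that the witness can detect. That order needs only one sharp measurement per side, preceded if necessary by a local filter.

The exact constants for general mixed states, and for two sequences of comparable length, remain open. Also, the size of a violation measures its tolerance to systematic errors. The number of experimental rounds needed to resolve it is a different figure of merit, which we have not optimized.

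\begin{thebibliography}{99}
\bibitem{Horodecki09} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Werner89} R. F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).
\bibitem{Buscemi12} F. Buscemi, Phys. Rev. Lett. \textbf{108}, 200401 (2012).
\bibitem{Branciard13} C. Branciard, D. Rosset, Y.-C. Liang, and N. Gisin, Phys. Rev. Lett. \textbf{110}, 060405 (2013).
\bibitem{Silva15} R. Silva, N. Gisin, Y. Guryanova, and S. Popescu, Phys. Rev. Lett. \textbf{114}, 250401 (2015).
\bibitem{Bera18} A. Bera, S. Mal, A. Sen(De), and U. Sen, Phys. Rev. A \textbf{98}, 062304 (2018).
\bibitem{SMSS} C. Srivastava, S. Mal, A. Sen(De), and U. Sen, \emph{Sequential measurement-device-independent entanglement detection by multiple observers}, arXiv:1911.02908.
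\bibitem{Brown20} P. J. Brown and R. Colbeck, Phys. Rev. Lett. \textbf{125}, 090401 (2020).
\bibitem{Steffinlongo22} A. Steffinlongo and A. Tavakoli, Phys. Rev. Lett. \textbf{129}, 230402 (2022).
\bibitem{Sasmal24} S. Sasmal, S. Kanjilal, and A. K. Pan, Phys. Rev. Lett. \textbf{133}, 170201 (2024).
\bibitem{Srivastava22} C. Srivastava, M. Pandit, and U. Sen, \emph{Entanglement witnessing by arbitrarily many independent observers recycling a local quantum shared state}, arXiv:2109.10310.
\bibitem{Pandit22} M. Pandit, C. Srivastava, and U. Sen, Phys. Rev. A \textbf{106}, 032419 (2022).
\bibitem{Cai24} Z. Cai, C. Ren, T. Feng, X. Zhou, and J. Chen, arXiv:2402.04652.
\bibitem{Steffinlongo26} A. Steffinlongo, N. D'Alessandro, and M. J. Renner, \emph{Almost all pure entangled states enable unbounded nonlocality sharing}, arXiv:2607.24700.
\bibitem{DiVincenzo00} D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal, and A. V. Thapliyal, Phys. Rev. A \textbf{61}, 062312 (2000).
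\bibitem{Misra77} B. Misra and E. C. G. Sudarshan, J. Math. Phys. \textbf{18}, 756 (1977).
\bibitem{HP40} T. Holstein and H. Primakoff, Phys. Rev. \textbf{58}, 1098 (1940).
\bibitem{Ishizaka08} S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. \textbf{101}, 240501 (2008).
\bibitem{Johnson13} P. D. Johnson and L. Viola, Phys. Rev. A \textbf{88}, 032323 (2013).
\bibitem{Kraus00} B. Kraus, J. I. Cirac, S. Karnas, and M. Lewenstein, Phys. Rev. A \textbf{61}, 062302 (2000).
\bibitem{Hillery06} M. Hillery and M. S. Zubairy, Phys. Rev. Lett. \textbf{96}, 050503 (2006).
\bibitem{Horodecki96} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A \textbf{223}, 1 (1996).
\bibitem{Christandl07} M. Christandl, R. K\"onig, G. Mitchison, and R. Renner, Commun. Math. Phys. \textbf{273}, 473 (2007).
\end{thebibliography}

\end{document}
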